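\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Polynomial transformations of Painlev\'e monodromy manifolds]
{Polynomial transformations of the monodromy manifolds of the Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzocco and Vidunas classified the quadratic polynomial transformations of the
monodromy manifold of Painlev\'e VI, and conjectured that higher degrees add only
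isogenies of Picard's case. We study this problem for all the Painlev\'e equations,
with no restriction on degrees or parameters. We give in closed form every dominant
polynomial map from a monodromy manifold of PVI, PV or PIII to any Painlev\'e
monodromy manifold. We also find all non-invertible finite maps between the monodromy
manifolds of PI--PVI: they are the isogenies and ten families of degree $2$, $3$ or $4$.
The conjecture follows as the case of PVI.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the affine cubic surfaces that are attached to the
Painlev\'e equations by the Riemann--Hilbert correspondence. These \emph{monodromy
manifolds} were computed by Jimbo \cite{J} for PVI and by van der Put and Saito
\cite{PS} for all the equations; a list is given in \cite[Table 1]{CMR}.

Let us fix the notation. Up to isomorphism, every monodromy manifold belongs to one of
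two families.\footnote{It suffices to permute and rescale the coordinates of \cite{CMR},
except for the Flaschka--Newell cubic $xyz+x^2+\omega x-y-1=0$. There one first replaces
$y$ by $u=x+yz+\omega$, so that $y=xu-1$.} The first is
\begin{equation}\label{eq:D}
x^2+y^2+xyz+\omega_1x+\omega_2y+q(z)=0,
\end{equation}
where $q(z)$ is $z^2+\omega_3z+\omega_4$ or $\omega_3z+\omega_4$, and the polynomial
$$
P(z)=(z^2-4)\,q(z)-\omega_1\omega_2\,z+\omega_1^2+\omega_2^2
$$
is not identically zero. Put $r=4-\deg P$. The values $r=0,1,2,3,4$ correspond to PVI,
PV, PIII$^{D_6}$, PIII$^{D_7}$, PIII$^{D_8}$. The second family is
\begin{equation}\label{eq:A}
xyz+y+z+\frac{1-R(x)}{x}=0,
\end{equation}
where $R$ is a polynomial with $R(0)=1$, of degree $3,2,1$ for PIV, PII, PI.

We call all these surfaces, smooth or singular, \emph{Painlev\'e cubics}. A
\emph{transformation} $f\colon X\to X'$ is a polynomial map with Zariski dense image.
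Its \emph{degree} is the number of preimages of a general point. Since $X$ and $X'$ are
affine, $f$ is finite if and only if it is proper. A prime always marks an object attached
to the target, and never a derivative.

The following isomorphisms between PVI cubics are classical:
\begin{itemize}
\item permutations of $x,y,z$;
\item sign changes of two of the coordinates;
\item the involution $\iota\colon x\mapsto -x-yz-\omega_1$, which in fact acts on every
cubic (\ref{eq:D}).
\end{itemize}
We call their compositions \emph{standard}. They include the action of the braid group.

Mazzocco and Vidunas \cite{MV} showed that, up to standard isomorphisms, three
transformations between PVI cubics are given by quadratic polynomials. Two of them come
from the quadratic and quartic transformations of the equation, and the third is an isogeny
in Picard's case. They conjectured that polynomials of higher degree give nothing new
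except further isogenies. The isomorphisms of PVI cubics are well understood
\cite{EH,CL,CPS}, and Cantat and Loray \cite{CL} studied their coverings and the
fundamental group of their smooth locus. The closest result to the conjecture that we know
of is due to Abboud \cite[Theorem B]{Ab}: a transformation of a \emph{smooth} PVI cubic
\emph{to itself} is an automorphism.

Here the source and the target may be different, singular, and attached to different
Painlev\'e equations. To state the classification we use coordinates on (\ref{eq:D}) of the
kind introduced in \cite{J}:
\begin{equation}\label{eq:zeta}
z=\lambda+\lambda^{-1},\qquad \delta=\lambda-\lambda^{-1},\qquad
\zeta=\frac{x+\lambda y}{\delta}+\frac{\omega_1\lambda-\omega_2}{\delta^2}.
\end{equation}
A bar denotes the substitution $\lambda\mapsto\lambda^{-1}$. We also put
$$
Q(\lambda)=\frac{P(z)}{(z^2-4)^2},\qquad p(z)=\frac{\omega_1z}{2}-\omega_2 .
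$$
Equation (\ref{eq:D}) then reads $\zeta\bar\zeta=Q$. Our main result is the following.

\begin{theorem}\label{th:class}
Let $X$ be a cubic (\ref{eq:D}) and let $f\colon X\to X'$ be a transformation to any
Painlev\'e cubic. Then $X'$ is also of the form (\ref{eq:D}). Up to the involution $\iota$ of
$X$ and, if $X'$ is of type PVI, a standard isomorphism of $X'$, the map $f$ is given by
\begin{equation}\label{eq:form}
\lambda'=\varepsilon\lambda^m,\qquad \zeta'=b(\lambda)\,\zeta^k .
\end{equation}
Here $\varepsilon=\pm1$, $m$ and $k$ are positive integers, and $b$ is a Laurent polynomial
with the following properties.
\begin{itemize}
\item[(a)] $b\,\bar b\,Q^k=Q'(\varepsilon\lambda^m)$.
\item[(b)] Let $\lambda_0=\pm1$, $z_0=2\lambda_0$, $z_0'=2\varepsilon\lambda_0^m$, and suppose
that $P'(z_0')\ne0$. If $P(z_0)\neq0$, then
$$p'(z_0')=\lim_{\lambda\to\lambda_0}\delta'^2\,b\,(p/\delta^2)^k .$$
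If $P(z_0)=0$, then $k$ is even and
$$p'(z_0')=\lim_{\lambda\to\lambda_0}\delta'^2\,b\,(-Q)^{k/2}.$$
\end{itemize}
Conversely, all such data define a transformation. It has degree $mk$, and it is finite if
and only if $b$ is a monomial.
\end{theorem}

Given (a), the equalities in (b) only fix two signs. This leads to a simple test, proved in
Subsection \ref{ss:exist}:
\begin{quote}
$(*)$ A transformation with given $X,X',\varepsilon,m,k$ exists if and only if
$Q'(\varepsilon\lambda^m)/Q(\lambda)^k$ is a Laurent polynomial, and $k$ is even whenever
$P(z_0)=0\neq P'(z_0')$.
\end{quote}

The next two results cover all the Painlev\'e equations. Put
$\alpha(X)=\frac{5\pi}3,\frac{3\pi}2,\frac{4\pi}3$ for PI, PII, PIV, and $\alpha(X)=\pi$ for the
cubics (\ref{eq:D}).

\begin{theorem}\label{th:angle}
Let $f\colon X\to X'$ be a transformation of Painlev\'e cubics. Then
$\alpha(X')\le\alpha(X)$. If $\alpha(X')<\alpha(X)$, then $f$ is not finite. If
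$\alpha(X')=\alpha(X)>\pi$, then $f$ is finite. If $X$ is of type PVI, then so is $X'$, and $f$
is finite.
\end{theorem}

\begin{theorem}\label{th:finite}
Up to isomorphisms of the source and of the target, the finite transformations of degree
greater than one between Painlev\'e cubics are exactly the following.
\begin{itemize}
\item[(i)] PVI $\to$ PVI, of degree $2$, for $\omega_1=\omega_2=0$:
$$(x,y,z)\mapsto(-\omega_3-xy-z,\;2-y^2,\;z).$$
\item[(ii)] PVI $\to$ PVI, of degree $4$, for $\omega_1=\omega_2=\omega_3=0$:
$$(x,y,z)\mapsto(2-x^2,\;2-y^2,\;2-z^2).$$
\item[(iii)] The isogenies $(\lambda,\zeta)\mapsto(\lambda^m,\zeta^k)$, where $m\mid k$ and $k>1$,
of the Cayley cubic $x^2+y^2+z^2+xyz=4$ (Picard's case).
\item[(iv)] The maps (\ref{eq:form}) with $\varepsilon=1$ and $b$ a monomial in the table below.
Here $P$ and $P'$ are given up to constant factors and $a\in\CC$.
$$
\begin{array}{l|c|c|c}
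 & (m,k) & P(z) & P'(z)\\ \hline
\mathrm{PIII}^{D_8}\to\mathrm{PIII}^{D_6} & (2,1) & 1 & (z+2)^2\\
\mathrm{PIII}^{D_6}\to\mathrm{PV} & (2,1) & z^2-a & (z+2)^2(z+2-a)\\
\mathrm{PIII}^{D_6}\to\mathrm{PIII}^{D_8} & (1,2) & z^2-4 & 1\\
\mathrm{PV}\to\mathrm{PIII}^{D_6} & (1,2) & (z^2-4)(z-a) & (z-a)^2\\
\mathrm{PIII}^{D_6}\to\mathrm{PIII}^{D_6} & (2,2) & z^2-4 & (z+2)^2\\
\mathrm{PV}\to\mathrm{PV} & (2,2) & z(z^2-4) & (z+2)^3
\end{array}
$$
\item[(v)] PII $\to$ PII, of degree $2$, with $R=1-x^2$ and $R'=(1-x)^2$:
$$(x,y,z)\mapsto(1+xy,\;-1-xz,\;-1-yz).$$
\item[(vi)] PIV $\to$ PIV, of degree $3$, with $R=1-x^3$ and $R'=(1-x)^3$:
$$(x,y,z)\mapsto(1+xy,\;-1-xz,\;xy+y^2z-1).$$
\end{itemize}
Moreover, every isomorphism between PVI cubics is standard.
\end{theorem}

Let us comment on these statements.

By Theorem \ref{th:angle}, every transformation between PVI cubics is finite. Hence it is
standard or, up to standard isomorphisms, one of (i)--(iii). \emph{This proves the conjecture
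of \cite{MV}.} Items (i) and (ii) are the first two maps of \cite{MV}. The third is
$(\lambda,\zeta)\mapsto(\zeta^2/\lambda,\zeta/\lambda^2)$, which is equivalent to (iii) with
$(m,k)=(1,3)$.

Apart from the isogenies, the degrees in Theorem \ref{th:finite} are $2$, $3$ and $4$, as for
the folding transformations of Tsuda, Okamoto and Sakai \cite{TOS}. All our statements
concern the cubics. We do not compute how the maps (iv)--(vi) act on solutions.

For PV and PIII the finite maps are not the whole story. For instance, $(*)$ gives a
transformation of degree $3$ from the PIII$^{D_7}$ cubic with $P=z-a$ to the PV cubic with
$P'=(z-a)^3$, for every $a\neq\pm2$. Even so, the degree is bounded outside six special cubics.

\begin{cor}\label{cor:deg}
Let $X$ be a cubic (\ref{eq:D}). If $P$ does not divide $(z^2-4)^2$, then every transformation
from $X$ to a Painlev\'e cubic has degree at most $8$, and every transformation $X\to X$ is an
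automorphism. The bound $8$ is attained for $P=z$. If $P$ divides $(z^2-4)^2$, then there are
transformations $X\to X$ of every degree.
\end{cor}

One class of maps is not classified here: those from a PI, PII or PIV cubic to a cubic with
smaller $\alpha$. We prove only that they are never finite, and that they occur in every degree
(Remark \ref{rem:PI}).

The proofs rest on the behaviour of $f$ at infinity. We use the cone that Gross, Hacking and
Keel \cite{GHK} attach to a surface with an anticanonical cycle; its possible shapes are
classified in \cite{Man}. The piecewise linear map induced by $f$ goes back to Diller and Lin
\cite{DL} in the toric setting, and valuations at infinity are also the tool of \cite{Ab}. The
main step is to show that this map can bend in one direction only, so that a Sturm comparison
argument applies to it.

The plan of the paper is as follows. In Section \ref{se:inf} we study transformations at
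infinity and prove Theorem \ref{th:angle}. Section \ref{se:class} contains the proof of Theorem
\ref{th:class}, and Section \ref{se:fin} that of Theorem \ref{th:finite}. In Section \ref{se:deg}
we prove Corollary \ref{cor:deg} and give examples. Appendix \ref{se:app} describes the
compactification of the cubics.

\section{Transformations at infinity}\label{se:inf}

In this section we prove Theorem \ref{th:angle}. We also obtain the starting point for the
proof of Theorem \ref{th:class}.

\subsection{The cone of a monodromy manifold}

Let $X$ be a Painlev\'e cubic, $\overline X\subset\PP^3$ its closure, and $\Omega$ its Poincar\'e
residue form, that is, the inverse of the natural Poisson structure. By Appendix \ref{se:app},
$X$ is normal. On the minimal resolution of $\overline X$, the curves over the plane at infinity
form a cycle $D$ of smooth rational curves, and the divisor of $\Omega$ is $-D$. The cycle
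contains the lines at infinity $L_x,L_y,L_z$ of the planes $x=0$, $y=0$, $z=0$.

A \emph{completion} $(S,D)$ of $X$ is obtained from this pair by repeatedly blowing up nodes
of the cycle. The divisor of $\Omega$ is still $-D$, and $U=S\setminus D$ is the minimal
resolution of $X$. We number the components $D_i$ cyclically. We scale $\Omega$ so that its
double residue at $D_i\cap D_{i+1}$ is $1$; by the residue theorem on each $D_i$, this holds at
all nodes at once.

Let $B$ be the set of valuations of $\CC(X)$ that are monomial in local equations of
$D_i,D_{i+1}$ at some node. It is a cyclic union of quadrants
$\RR_{\ge0}e_i+\RR_{\ge0}e_{i+1}$, where $e_i=\ord_{D_i}$. Blowing up a node subdivides its
quadrant by $e_i+e_{i+1}$. So $B$ does not depend on the completion, and every rational ray is
spanned by some $e_i$ of some completion. Following \cite{GHK}, we glue adjacent quadrants
linearly by the rule
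\begin{equation}\label{eq:glue}
e_{i-1}+e_{i+1}=-D_i^2\,e_i ,
\end{equation}
which is compatible with blowing up nodes.

Unrolling the quadrants by (\ref{eq:glue}) maps the universal cover of $B\setminus0$ to that of
$\RR^2\setminus0$. Rays are then labelled by a polar angle $\theta\in\RR$. One turn around the
cycle acts by a linear map $M$, and on angles by a homeomorphism $\tau$. The next lemma holds
for both orientations of the cycle. It also shows that $\theta$ takes all real values.

\begin{lm}\label{lm:tau}
For a cubic (\ref{eq:D}) there are linear coordinates in which $L_z$ corresponds to $(1,0)$,
$\tau(0)=\pi$ and
$$M=-\begin{pmatrix}1&-r\\0&1\end{pmatrix}.$$
Thus $\tau(\theta)\ge\theta+\pi$. Equality holds for all $\theta$ if $r=0$, and only for
$\theta\in\pi\ZZ$ if $r>0$.

For a cubic (\ref{eq:A}) there are linear coordinates in which $\tau(\theta)=\theta+\alpha(X)$.
\end{lm}

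\begin{proof}
We use the cycles found in Appendix \ref{se:app}. For (\ref{eq:D}) the cycle is $L_z$, $L_x$, a
chain of $r$ curves of self-intersection $-2$, and $L_y$. The lines have self-intersection $-1$.
Starting from $e_0=(1,0)$ and $e_1=(0,1)$, rule (\ref{eq:glue}) gives $e_j=(1-j,1)$ for
$1\le j\le r+2$, then $e_{r+3}=(-1,0)$ and $e_{r+4}=(r,-1)$. This gives $M$ and $\tau(0)$. The
inequality follows from $\det(u,-Mu)=r\sin^2\theta$ for $u=(\cos\theta,\sin\theta)$.

For (\ref{eq:A}) we contract $(-1)$-curves of the cycle, which does not change $B$.
Contracting $L_x$ for PIV leaves four $(-1)$-curves. Contracting $L_y$ and $L_z$ for PI leaves
five $(-1)$-curves. In these cases (\ref{eq:glue}) is solved by unit vectors at the angles
$i\pi/3$. Contracting all three lines for PII leaves three curves of self-intersection $0$, and
the angles are $i\pi/2$.
\end{proof}

In all cases $\alpha(X)=\lim_{j\to\infty}\tau^j(\theta)/j$.

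\subsection{The induced piecewise linear map}

Let $f\colon X\to X'$ be a transformation.

\begin{lm}\label{lm:F}
We have $f^*\Omega'=c\,\Omega$ with $c$ a nonzero integer. Orient $D'$ so that $c>0$. Then
restriction of valuations defines a map $F\colon B\to B'$ which, on each quadrant of a suitable
completion, is given by an integer matrix of determinant $c$.
\end{lm}

\begin{proof}
Take completions $S,S'$ and resolve the indeterminacy of $S\dashrightarrow S'$. Since $f$ is a
morphism, points over $U$ are sent to $U'$. So $f^*\Omega'$ is regular on $U$. Being the
pull-back of a logarithmic form, it has at most simple poles along $D$. Hence
$f^*\Omega'/\Omega$ is a regular function on $S$, that is, a constant $c$. As $f$ is dominant,
$c\ne0$.

Now blow up those nodes of $D$ where $S\dashrightarrow S'$ is undefined. As in the usual
elimination of indeterminacy, after finitely many steps the map is regular at all nodes. Let
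$s,t$ be local equations of $D_i,D_{i+1}$ at a node. A local equation of a component of $D'$
pulls back to a function that vanishes only on $D$, hence to a monomial in $s,t$ times a unit.
If the image of our node were not a node of $D'$, the double residue of $f^*\Omega'$ would be
zero. So the image is a node, with local equations $s',t'$, and up to units
$$f^*s'=s^{a_{11}}t^{a_{12}},\qquad f^*t'=s^{a_{21}}t^{a_{22}}.$$
Comparing double residues gives $\det(a_{ij})=c$. In particular, distinct monomials in $s',t'$
pull back to distinct monomials. So a monomial valuation restricts to a monomial valuation, and
the weights are transformed by $(a_{ij})$.
\end{proof}

It follows that $F$ lifts to the universal covers, and acts on angles by an increasing
homeomorphism $\Phi$ of $\RR$ with
\begin{equation}\label{eq:equiv}
\Phi\circ\tau=\tau'^{\,\kappa}\circ\Phi\qquad\hbox{for some integer }\kappa\ge1 .
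\end{equation}

Fix a rational ray of $B$. Blowing up $S'$ and then $S$, we may assume that the ray is spanned
by $e_i$, that $F(e_i)=k\,e'_j$, and that $f$ is regular at the nodes. Then
$$F(e_{i\pm1})=a_\pm e'_j+m\,e'_{j\pm1},\qquad km=c .$$
The map $D_i\to D'_j$ has degree $m$. Indeed, the residues of $\Omega$ and $\Omega'$ on these
curves are the logarithmic differentials of coordinates, and by Lemma \ref{lm:F} the second
pulls back to $c/k$ times the first. By (\ref{eq:glue}) on $B'$,
\begin{equation}\label{eq:bend}
F(e_{i-1})+F(e_{i+1})+D_i^2F(e_i)=\beta\,e'_j,\qquad
\beta=a_++a_-+kD_i^2-mD_j'^2 .
\end{equation}
We call $\beta$ the \emph{bend} of $F$ along the ray. It vanishes exactly when $F$ is linear
near the ray.

\begin{lm}\label{lm:bend}
All bends are non-negative. They all vanish if and only if $f$ is finite.
\end{lm}

\begin{proof}
Let $H'=\sum h'_lD'_l$ be the pull-back to $S'$ of the plane at infinity. All $h_l'$ are
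positive. The functions $1,f^*x',f^*y',f^*z'$ span a linear system without fixed components
in $|H|$, where $H=\sum h_lD_l$. Near the nodes $H$ is the pull-back of $H'$, so all $h_l$ are
positive and
$$h_i=kh_j',\qquad h_{i\pm1}=a_\pm h'_j+mh'_{j\pm1}.$$
This system defines the map $S\dashrightarrow\overline{X'}$. It has no base points in $U$ or at
the nodes. Its restriction to $D_i$ has degree $H\cdot D_i$, and the moving part of the
restriction has degree $m\,H'\cdot D_j'$. So the number of base points on $D_i$, counted with
multiplicity, is
$$H\cdot D_i-m\,H'\cdot D'_j=\beta h'_j .$$
This proves $\beta\ge0$.

Suppose that all bends vanish. Blowing up nodes does not affect the other points of $D$, so
the count above shows that there are no base points. Thus $S\to\overline{X'}$ is a morphism, and
the preimage of the plane at infinity is $D$. Hence $U\to X'$ is proper, and so is $f$.

Conversely, suppose that there is a base point. It is a smooth point of $D$. On a resolution,
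some exceptional curve $E$ over it maps onto a curve of $\overline{X'}$. The form $\Omega$ has
no pole along $E$, whereas $f^*\Omega'$ has a pole along any curve that maps onto a component
of $D'$. So the image of $E$ meets $X'$, and $f$ is not proper.
\end{proof}

\begin{lm}\label{lm:sturm}
For every $\theta$ we have $\Phi(\theta+\pi)\le\Phi(\theta)+\pi$. Equality holds if and only if
all bends strictly between $\theta$ and $\theta+\pi$ vanish.
\end{lm}

\begin{proof}
If these bends vanish, $F$ is linear on a half-plane and equality holds.

Conversely, suppose that $\Phi(\theta_1)=\Phi(\theta)+\pi$ for some $\theta_1\le\theta+\pi$. Let
$\ell$ be a linear form that is positive in the directions strictly between $\Phi(\theta)$ and
$\Phi(\theta)+\pi$. Consider $\psi=\ell\circ F$ on the sector $[\theta,\theta_1]$. It is
homogeneous, positive inside the sector and zero on both edges. By (\ref{eq:bend}) and Lemma
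\ref{lm:bend} it is convex, and it fails to be linear across each interior ray with $\beta>0$.

A convex homogeneous function is subadditive. If the opening of the sector were less than
$\pi$, every interior vector would be a sum of two edge vectors, giving $\psi\le0$. So
$\theta_1=\theta+\pi$ and the sector is a half-plane. For $e$ on its boundary line,
$\psi(u+e)\le\psi(u)\le\psi(u+e)$, because $\psi(\pm e)=0$. Hence $\psi$ is linear, and there
are no bends inside the half-plane.
\end{proof}

\subsection{Proof of Theorem \ref{th:angle}}

Write $\alpha=\alpha(X)$ and $\alpha'=\alpha(X')$. Iterating Lemma \ref{lm:sturm} gives
$\Phi(\theta+n\pi)\le\Phi(\theta)+n\pi$ for $n\ge0$. Together with (\ref{eq:equiv}) this yields
$\kappa\alpha'\le\alpha$. Since $\alpha<2\pi\le2\alpha'$, we get $\kappa=1$ and
$\alpha'\le\alpha$. If $f$ is finite, then $\Phi$ commutes with translation by $\pi$, so
$\alpha'=\alpha$.

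Suppose that $\alpha=\alpha'>\pi$. Then $6\alpha$ is a multiple of $\pi$, and
$\Phi(\theta+6\alpha)=\Phi(\theta)+6\alpha$ by (\ref{eq:equiv}) and Lemma \ref{lm:tau}. So
equality holds in Lemma \ref{lm:sturm} for every $\theta$. All bends vanish and $f$ is finite.

Suppose that $\alpha=\pi$, so that $X'$ is of the form (\ref{eq:D}). Whenever
$\tau(\theta)=\theta+\pi$ we have
\begin{equation}\label{eq:squeeze}
\tau'(\Phi(\theta))=\Phi(\theta+\pi)\le\Phi(\theta)+\pi\le\tau'(\Phi(\theta)),
\end{equation}
so both inequalities are equalities. If $X$ is of type PVI, this applies to every $\theta$.
Then $r'=0$ by Lemma \ref{lm:tau}, and $f$ is finite. \qed

\subsection{The ray of $L_z$}

For a PVI cubic, $B=\RR^2/\pm1$. The lines $L_z,L_x,L_y$ correspond to $(1,0)$, $(0,1)$,
$(-1,1)$. The following fact is well known (see \cite{CL,CPS}); we include the short argument.

\begin{lm}\label{lm:pgl}
Every element of $GL_2(\ZZ)/\pm1$ is induced by a standard isomorphism from a given PVI cubic.
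\end{lm}

\begin{proof}
By Lemma \ref{lm:bend}, isomorphisms act linearly. Permutations of the coordinates permute the
three vectors above. The only ray of $B$ on which $z$ has no pole is that of $L_z$, and
similarly for $x$ and $y$. So $\iota$ preserves the rays of $L_y$ and $L_z$. It does not preserve
that of $L_x$, because $yz$ has a pole along $L_x$. Hence $\iota$ acts as a reflection. This
reflection and the permutations generate $GL_2(\ZZ)/\pm1$.
\end{proof}

\begin{lm}\label{lm:ray}
Let $X$ be a cubic (\ref{eq:D}). Then $F$ is linear on the half-plane $0\le\theta\le\pi$. After a
standard isomorphism of $X'$ if it is of type PVI, $F$ maps the ray of $L_z$ to that of $L_z'$.
\end{lm}

\begin{proof}
Take $\theta=0$ in (\ref{eq:squeeze}). The first claim follows from Lemma \ref{lm:sturm}. If
$r'>0$, then $\Phi(0)\in\pi\ZZ$ by Lemma \ref{lm:tau}. If $r'=0$, we apply Lemma \ref{lm:pgl} to the
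rational direction $\Phi(0)$.
\end{proof}

\section{Transformations for PVI, PV and PIII: proof of Theorem \ref{th:class}}\label{se:class}

Put $v=x+\frac12(yz+\omega_1)$. Since $\delta^2=z^2-4$ and $2\lambda=z+\delta$, definition
(\ref{eq:zeta}) becomes
\begin{equation}\label{eq:zv}
\zeta=\frac{p}{\delta^2}+\frac{v}{\delta}+\frac y2,\qquad\hbox{so}\qquad
y=\zeta+\bar\zeta-\frac{2p}{\delta^2},\qquad v=\frac{\delta}{2}(\zeta-\bar\zeta).
\end{equation}
Expanding, one finds that the left-hand side of (\ref{eq:D}) equals $\delta^2(Q-\zeta\bar\zeta)$.
Note also that $p(\pm2)^2=P(\pm2)$. The involution $\iota$ changes the sign of $v$, so it
exchanges $\zeta$ and $\bar\zeta$. From now on we omit $f^*$ from the notation.

\subsection{The general fibre}\label{ss:fibre}

By Theorem \ref{th:angle} and Lemma \ref{lm:ray}, $X'$ is of the form (\ref{eq:D}), and we may
assume that $F$ maps the ray of $L_z$ to that of $L'_z$. Then $z'$ has no pole along $L_z$. A
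general conic $z=\mathrm{const}$ meets $D$ only at two general points of $L_z$. So $z'$ is
regular on the complete conic, and hence constant on it. Therefore $z'$ is a non-constant
rational function of $z$. It is a polynomial, because $z$ takes every value on $X$.

Let $\overline K$ be an algebraic closure of $K=\CC(z)$, and choose $\lambda'\in\overline K$ with
$\lambda'+1/\lambda'=z'$. Over $\overline K$ the general fibre of $z$ has coordinate ring
$\overline K[\zeta^{\pm1}]$, in which $\zeta'$ is a non-constant unit. Hence $\zeta'=b\,\zeta^k$
with $b\in\overline K$ and $k\ne0$.

An element of $\mathrm{Gal}(\overline K/K)$ either fixes $\lambda$ and $\zeta$, or sends them to
$1/\lambda$ and $Q/\zeta$. The same alternative holds for $\lambda'$ and $\zeta'$. Comparing
exponents of $\zeta$, we see that an element fixes $\lambda$ if and only if it fixes $\lambda'$,
and that it then fixes $b$. So $b,\lambda'\in\CC(\lambda)$ and $\bar\lambda'=1/\lambda'$. Both
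$\lambda'$ and $1/\lambda'$ are integral over $\CC[z]$, so $\lambda'$ is a unit of
$\CC[\lambda^{\pm1}]$. Thus $\lambda'=\varepsilon\lambda^m$ with $\varepsilon=\pm1$ and $m\ne0$.

Replacing $\lambda'$ by $1/\lambda'$ if necessary, we get $m>0$. Composing with $\iota$ if
necessary, we get $k>0$. The equation $\zeta'\bar\zeta'=Q'$ is now condition (a).

Conversely, let $b\in\CC(\lambda)$ satisfy (a). Then (\ref{eq:form}) commutes with the bar, so
it defines a dominant rational map $X\dashrightarrow X'$ of degree $mk$. By (\ref{eq:zv}),
\begin{equation}\label{eq:yv}
y'=b\,\zeta^k+\bar b\,\bar\zeta^k-\frac{2p'}{\delta'^2},\qquad
v'=\frac{\delta'}2\left(b\,\zeta^k-\bar b\,\bar\zeta^k\right).
\end{equation}
This map is a morphism if and only if $y'$ and $v'$ are regular on $X$.

\subsection{The special fibres}\label{ss:special}

We show that $y'$ and $v'$ are regular if and only if $b$ is a Laurent polynomial and (b)
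holds. Let $\cO$ be the local ring of the $\lambda$-line at a point $\lambda_0\in\CC^*$, and put
$\cA=\CC[X]\otimes_{\CC[z]}\cO$. Regularity means that $y',v'\in\cA$ for every $\lambda_0$.

\subsubsection{The case $\lambda_0\ne\pm1$}
Here $\cA=\cO[\zeta,\bar\zeta]/(\zeta\bar\zeta-Q)$ is a free $\cO$-module with basis $1$,
$\zeta^j$, $\bar\zeta^j$ $(j\ge1)$. By (\ref{eq:yv}), $y',v'\in\cA$ if and only if $b$, $\bar b$
and $p'/\delta'^2$ lie in $\cO$.

The last condition follows from the first two. This is clear if $\delta'(\lambda_0)\ne0$.
Otherwise $z'(\lambda_0)=\pm2$ and $z'-z'(\lambda_0)\in\delta'^2\cO$. By (a), $Q'$ is regular at
$\lambda_0$. So $P'$ vanishes at $z'(\lambda_0)$, and then so does $p'$.

\subsubsection{The case $\lambda_0=\pm1$}
Both $\delta$ and $\delta'$ have simple zeros at $\lambda_0$. We have $\cA=A\oplus\delta A$,
where $A$ is the bar-invariant subring, and $\delta'/\delta$ is an invariant unit. Put
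$$\xi'=\delta'^2\zeta'=p'+\delta'v'+\tfrac12\delta'^2y'.$$
Since $\delta\cA=\delta A\oplus\delta^2A$, we have $y',v'\in\cA$ if and only if
\begin{equation}\label{eq:cong}
\xi'-p'(z_0')\in\delta\cA .
\end{equation}
Let $\nu$ and $\nu'$ be the orders of $P$ at $z_0$ and of $P'$ at $z_0'$. Since $b$ and $\bar b$
have the same order at $\lambda_0$, condition (a) gives
\begin{equation}\label{eq:ordb}
\ord b=\nu'-2-k(\nu-2).
\end{equation}
There are three possibilities.
\begin{itemize}
\item $\nu=0$. Then $\xi=\delta^2\zeta\equiv p(z_0)\neq0\pmod\delta$, and
$\xi'=(\delta'^2b\,\delta^{-2k})\,\xi^k$. The coefficient has order $\nu'$.

\item $\nu=1$. Then $p/\delta^2\in\cO$, so $\eta=\delta\zeta$ lies in $\cA$ and
$\eta\equiv v\pmod\delta$. The fibre $z=z_0$ is $v^2=-(\delta^2Q)(\lambda_0)\neq0$. It consists
of two lines, on which $\eta$ takes opposite values. We have
$\xi'=(\delta'^2b\,\delta^{-k})\,\eta^k$, and the coefficient again has order $\nu'$.

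\item $\nu\ge2$. Then $Q\in\cO$ and $y_1=y+2p/\delta^2\in\cA$. Equation (\ref{eq:D}) is monic
and quadratic in $x$, so $\cA$ is free over the polynomial ring $\cO[y_1]$ with basis $1$ and
$\eta=\delta\zeta$. From $\zeta^2=y_1\zeta-Q$ we get $\zeta^k=G\zeta+G_0$, with
$G,G_0\in\cO[y_1]$ and $G$ monic. Hence
$$\xi'=\frac{\delta'^2}{\delta}\,b\,G\,\eta+\delta'^2b\,G_0 .$$
\end{itemize}

Consider the first two possibilities. If $\nu'>0$, then $p'(z_0')=0$ and (\ref{eq:cong}) holds.
If $\nu'=0$, then (\ref{eq:cong}) is exactly condition (b); in particular, for $\nu=1$ the
function $\eta^k$ must take the same value on both lines, so $k$ is even. Whenever
(\ref{eq:cong}) holds, (\ref{eq:ordb}) gives $\ord b\ge0$.

In the third possibility, the coefficient of $\eta$ shows that (\ref{eq:cong}) forces
$\ord b\ge0$. Conversely, if $\ord b\ge0$, then $\nu'\ge2$ by (\ref{eq:ordb}). So $p'(z_0')=0$,
the congruence (\ref{eq:cong}) holds, and (b) is empty. This proves the claim.

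\subsection{Finiteness}\label{ss:finite}

Along $L_z$ the function $y$ has a simple pole, and $y'$ has a pole of order $k$ by
(\ref{eq:yv}). The map $L_z\to L_z'$ has degree $m$, because $z'$ has degree $m$ in $z$. So $k$
and $m$ are the integers used in (\ref{eq:bend}) for this ray.

By Lemma \ref{lm:ray}, in the coordinates of Lemma \ref{lm:tau} the map $F$ is given on
$0\le\theta\le\pi$ by a matrix $F_0$, and on the next half-plane by $M'F_0M^{-1}$, where
$$
F_0=\begin{pmatrix}k&a\\0&m\end{pmatrix},\qquad
M'F_0M^{-1}=\begin{pmatrix}k&a+kr-mr'\\0&m\end{pmatrix}
$$
for some integer $a$. By Lemma \ref{lm:bend}, $f$ is finite if and only if $kr=mr'$. On the other
hand, (a) shows that $b\bar b$ is a polynomial in $z$ of degree $kr-mr'$. It is constant exactly
when $b$ is a monomial. Theorem \ref{th:class} is proved. \qed

\subsection{The existence test}\label{ss:exist}

The conditions in $(*)$ are necessary by (a) and (b). Assume that they hold. The Laurent
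polynomial $Q'(\varepsilon\lambda^m)/Q^k$ is bar-invariant, so it is a polynomial in $z$. Each
linear factor splits as
$$z-\lambda_1-\lambda_1^{-1}=-\lambda_1^{-1}(\lambda-\lambda_1)(\lambda^{-1}-\lambda_1),$$
so (a) has a solution $b\in\CC[\lambda^{\pm1}]$.

Suppose that $P'(z_0')\ne0$. Then $\nu\le1$ by (\ref{eq:ordb}), and $\xi'$ is congruent modulo
$\delta$ to the limit in (b). The square of this limit is congruent to $\xi'\bar\xi'=P'(z')$, so
the limit is $\pm p'(z_0')$. Multiplying $b$ by $\pm1$ or $\pm\lambda$ corrects the signs at both
points $\lambda_0=\pm1$. This proves $(*)$.

\section{Finite transformations: proof of Theorem \ref{th:finite}}\label{se:fin}

Let $f\colon X\to X'$ be finite. Since $X'$ is normal, $\CC[X']=\CC[X]\cap\CC(X')$. Hence
\emph{the subfield $\CC(X')\subset\CC(X)$ determines $f$ up to an isomorphism of the target.} By
Theorem \ref{th:angle}, either both cubics are of the form (\ref{eq:D}), or both are of the form
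(\ref{eq:A}) and of the same type.

For a cubic (\ref{eq:D}), let $\mu(\lambda)$ be the order of $Q$ at $\lambda\in\CC^*$. Then
$|\mu|\le4$ and $\sum_\lambda\mu(\lambda)=-2r$. At $\lambda=\pm1$ we have $\mu=2\nu-4$, and
elsewhere $\mu\ge0$. By Theorem \ref{th:class}, every transformation (\ref{eq:form}) satisfies
\begin{equation}\label{eq:mu}
k\,\mu(\lambda)\le\mu'(\varepsilon\lambda^m)\qquad(\lambda\in\CC^*),
\end{equation}
with equality everywhere if and only if it is finite.

\begin{lm}\label{lm:mk}
Let the transformation (\ref{eq:form}) be finite, and suppose that $\mu\not\equiv0$. Then
$m\le2$ and $k\le2$. If $k=2$, then $z^2-4$ divides $P$. If $m=2$, then $P$ is even or odd, and
it is even when $k=1$.
\end{lm}

\begin{proof}
Since $\sum\mu\le0$, we have $\mu(\lambda_0)\le-2$ for some $\lambda_0=\pm1$. As $\mu'\ge-4$,
equality in (\ref{eq:mu}) gives $k\le2$. It also shows that $\mu$ is negative at all $m$
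solutions of $\lambda^m=\lambda_0^m$, so $m\le2$.

If $k=2$, then $\mu\ge-2$, which means $P(\pm2)=0$. If $m=2$, then $\mu(-\lambda)=\mu(\lambda)$,
so $P(-z)=\pm P(z)$. If moreover $k=1$, the order of $P$ at $z=0$ is
$\mu(\sqrt{-1})=\mu'(-\varepsilon)$, which is even.
\end{proof}

\subsection{The sixth equation}

Let $X$ be of type PVI. Then so is $X'$, and $F$ is linear. Use the basis given by $L_z$ and
$L_y$, with signs chosen so that the sum of the two vectors corresponds to $L_x$. By Lemma
\ref{lm:pgl} and the Smith normal form, after standard isomorphisms we have
$F=\mathrm{diag}(k,m)$ with $m\mid k$.

Define $T_n$ by $T_n(\lambda+\lambda^{-1})=\lambda^n+\lambda^{-n}$. Equation (\ref{eq:D}) now has
the same form in all three variables. So Section \ref{se:class} applies to $z$, to $y$, and,
when $m=k$, to $x$. It gives
\begin{equation}\label{eq:cheb}
z'=\pm T_m(z),\qquad y'=\pm T_k(y),\qquad\hbox{and}\quad x'=\pm T_k(x)\ \hbox{ if }m=k .
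\end{equation}

If $k=1$, the map multiplies the coordinates by signs. Their product is $1$, since the
equation of $X'$ contains $+x'y'z'$. Thus every isomorphism is standard. Assume now that $k>1$.

If $\mu\equiv0$, then $\mu'\equiv0$ and $P=P'=(z^2-4)^2$. Both cubics are the Cayley cubic, on
which $Q=1$ and
$$x=-\zeta/\lambda-\lambda/\zeta,\qquad y=\zeta+\zeta^{-1},\qquad z=\lambda+\lambda^{-1}.$$
By (a), $b=\pm\lambda^j$, and (\ref{eq:cheb}) forces $j=0$. The signs of $\lambda'$ and $\zeta'$
are removed by changing two signs in the target. This is item (iii).

If $\mu\not\equiv0$, Lemma \ref{lm:mk} gives $k=2$ and $P(\pm2)=0$, that is,
$\omega_1=\omega_2=0$. Two cases remain.
\begin{itemize}
\item $m=1$. The involution $(x,y)\mapsto(-x,-y)$ changes the sign of $\zeta$, so $f$ is
invariant under it. As $f$ has degree $2$, $\CC(X')$ is the fixed field $\CC(y^2,xy,z)$. This is
the subfield of map (i).
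\item $m=2$. By symmetry $\omega_3=0$ as well. By (\ref{eq:cheb}), $\CC(X')=\CC(x^2,y^2,z^2)$.
This is the subfield of map (ii).
\end{itemize}
The maps (i) and (ii) are clearly finite. Their images are the PVI cubics whose parameters
$(\omega_1',\omega_2',\omega_3',\omega_4')$ are, respectively,
$$(2\omega_3,\;-\omega_4-4,\;2\omega_3,\;\omega_3^2+2\omega_4+4),$$
$$(-2\omega_4-8,\;-2\omega_4-8,\;-2\omega_4-8,\;\omega_4^2+12\omega_4+28).$$
This follows by rewriting $(xy)^2=x^2y^2$, respectively $(xyz)^2=(x^2+y^2+z^2+\omega_4)^2$, in
the new coordinates. So $f$ differs from (i) or (ii) by an isomorphism of the target, which is
standard.

\subsection{The fifth and third equations}

Let $r>0$. Then $\mu\not\equiv0$, and $r'>0$ because $kr=mr'$. The isomorphism
$(x',y',z')\mapsto(-x',y',-z')$ allows us to take $\varepsilon=1$.

If $m=k=1$, then $f$ is finite of degree one, hence an isomorphism. Otherwise Lemma \ref{lm:mk}
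and $\deg P\le3$ leave exactly the six rows of (iv) for $(m,k)$ and $P$. The polynomial $P'$ is
found from $Q'(\lambda^m)=\mathrm{const}\cdot Q^k$. For $m=2$ one uses $z'=z^2-2$ and
$z'^2-4=z^2(z^2-4)$. Each row satisfies $(*)$, so each row occurs.

It remains to see that each row, for a given value of $a$, gives one map up to isomorphisms.
By $(*)$ with $m=k=1$, cubics with proportional $P$ are isomorphic. So we may fix $X$. Write
$b=\mathrm{const}\cdot\lambda^j$. The subfield $\CC(X')$ depends only on $j$ modulo $m$, which
settles the case $m=1$.

For $m=2$, both points $\lambda_0=\pm1$ have $z_0'=2$. If $P'(2)\ne0$, the two limits in (b) must
be equal, and this determines the parity of $j$. If $P'(2)=0$, we are in the second row with
$a=4$. Then $P(\pm2)=0$, so $\zeta\mapsto\lambda\zeta$ is an automorphism of $X$, and it changes
$j$ by one.

\subsection{The fourth, second and first equations}

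Let $X$ and $X'$ be cubics (\ref{eq:A}) with $\deg R=\deg R'=n$, and let $f$ have degree $d$.
The plane $x=0$ meets $X$ in a line of smooth points. For $x\ne0$ the equation reads
$$(1+xy)(1+xz)=R(x).$$
So the fibre of $x$ is $\CC^*$, except over the roots of $R$. Over a root of multiplicity $n_i$
it is a pair of lines crossing at a point of type $A_{n_i-1}$.

Near any point $o$, the surface is a quotient of $\CC^2$ by a finite group $\Gamma_o$. Counting
$o$ with weight $1/|\Gamma_o|$, we obtain the orbifold Euler characteristic
$$\chi(X)=1+\sum_i\frac1{n_i}.$$
It equals $2$ for $n=1$; $3$ or $\frac32$ for $n=2$; and $4$, $\frac52$ or $\frac43$ for $n=3$.

By Lemma \ref{lm:F}, the finite map $f$ is unramified outside a finite set. Over a punctured
neighbourhood of any point $o'$ it is therefore a covering. Each preimage $o$ corresponds to a
subgroup $\Gamma_o\subset\Gamma_{o'}$, and the indices of these subgroups add up to $d$. Hence
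$f$ is unramified over the smooth locus of $X'$, and $\chi(X)=d\,\chi(X')$.

If $d>1$, the values of $\chi$ force $d=n\in\{2,3\}$, with $X$ smooth and $R'$ having a single
root. After rescaling the coordinates, $R'=(1-x)^n$.

Let $Y$ be the smooth cubic with $R=1-x^n$. On $Y$, the formulae (v) and (vi) give
$$x'=1+xy,\qquad 1+x'y'=x^n,\qquad 1+x'z'=(-y)^n .$$
Hence $(1+x'y')(1+x'z')=(1-x')^n$, and we have a transformation $Y\to X'$. It is finite by
Theorem \ref{th:angle}, and its degree is $\chi(Y)/\chi(X')=n$.

The surface $Y$ is simply connected. Indeed, its open subset $x(1+xy)\ne0$ is a torus with
coordinates $x$ and $1+xy$, and the fundamental group of this torus maps onto that of $Y$. Its
two generators are represented by small loops around the lines $\{x=0\}$ and $\{x=1,\ y=-1\}$
of $Y$, and these loops are contractible in $Y$.

Removing finitely many points keeps $Y$ simply connected. So $Y\to X'$ restricts to the
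universal covering of the smooth locus of $X'$. The map $f$ restricts to a connected covering
of the same degree, which is therefore isomorphic to it. Since $X$ and $Y$ are normal and finite
over $X'$, they are isomorphic over $X'$. This gives (v) and (vi), and completes the proof of
Theorem \ref{th:finite}. \qed

\section{Non-finite transformations: proof of Corollary \ref{cor:deg}}\label{se:deg}

Suppose that $P$ does not divide $(z^2-4)^2$. Then $\mu$ takes a positive value. By
(\ref{eq:mu}) and $\mu'\le4$, we get $k\le4$, and $\mu'$ takes a positive value too. Since
$\sum\mu'\le0$, the function $\mu'$ is negative at some point. By (\ref{eq:mu}), $\mu$ is
negative at all $m$ preimages of that point, so $m\le2$. Hence $mk\le8$. A transformation
$X\to X$ must have degree one, since otherwise its iterates would violate this bound. After the
normalisation of Theorem \ref{th:class} it has $k=m=1$ and $r'=r$. So it is finite by Subsection
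\ref{ss:finite}, and is an automorphism.

For $P=z$, $P'=(z+2)^4$, $\varepsilon=1$, $m=2$ and $k=4$, the quotient in $(*)$ is a constant
multiple of $(z^2-4)^6$. This gives a transformation of degree $8$.

If $P$ divides $(z^2-4)^2$, then $1/Q$ is a Laurent polynomial. So $(*)$ holds for $X'=X$,
$\varepsilon=m=1$ and every $k$. \qed

\begin{remark}
For the PIII$^{D_8}$ cubic $x^2+y^2+xyz+y=0$ we have $P=1$ and $p=-1$. The choice
$\varepsilon=m=1$, $k=2$, $b=-\delta^2$ gives the non-finite map
$$(x,y,z)\mapsto\bigl((2x+yz)(xz+2y+1),\;-(2x+yz)^2,\;z\bigr).$$
It is the squaring map of a commutative group scheme over the $z$-line, of the kind that
appears as a universal centraliser in \cite{BFM}. Non-proper \'etale maps of other affine
surfaces were built from Chebyshev polynomials in \cite{DP}. Birational maps between the PV and
PVI cubics, which should be compared with the case $m=k=1$ of Theorem \ref{th:class}, arise from
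confluence in \cite{Kl}.
\end{remark}

\begin{remark}\label{rem:PI}
The birational morphism $(x,y,z)\mapsto(yz,\,y,\,x-z)$ sends the PI cubic $xyz+y+z+1=0$ to the
PIII$^{D_7}$ cubic $x^2+y^2+xyz+x+y=0$, which has $P=2-z$. By Corollary \ref{cor:deg}, there are
transformations of every degree from the first cubic to the second.
\end{remark}

\appendix
\section{Compactification of the Painlev\'e cubics}\label{se:app}

We collect here the facts about $\overline X$ used in Section \ref{se:inf}. In coordinates
$(x:y:z:w)$, the plane $w=0$ cuts out the triangle $L_x\cup L_y\cup L_z$. So $\overline X$ is
smooth along the triangle, except possibly at its vertices.

At the vertex $L_x\cap L_y$, in the chart $z=1$, the equation has the form $xy+w(\cdots)=0$. By
the Morse lemma with parameter $w$, it is equivalent to $xy=w^{n+1}$, where $n+1$ is the order in
$w$ of the critical value with respect to $(x,y)$. The vertex is then a point of type $A_n$. Its
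minimal resolution inserts a chain of $n$ curves of self-intersection $-2$ between the two lines,
and $w$ vanishes to order one on each of them. The same applies to the other two vertices.
\begin{itemize}
\item For (\ref{eq:D}), the critical value of the affine equation at fixed $z$ is
$P(z)/(z^2-4)$. Putting $z=1/w$ and multiplying by $w^3$, we find $n=r$ at $L_x\cap L_y$. The other
two vertices are smooth, because the equation contains $x^2$ and $y^2$.
\item For (\ref{eq:A}), the critical value at fixed $x$ is $-R(x)/x$. This gives $n=3-\deg R$ at
$L_y\cap L_z$. At the other two vertices the quadratic parts of the equation are $xz+w^2$ and
$xy+w^2$, so $n=1$.
\end{itemize}

A curve of singular points would meet the plane at infinity. Hence all singularities of
$\overline X$ are isolated, and $\overline X$ is normal. It is not a cone, since a plane section
of a normal cubic cone is either smooth or a union of concurrent lines. A normal cubic surface
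that is not a cone has only du Val singularities \cite{BW}, so its minimal resolution is
crepant.

By adjunction, the divisor of $\Omega$ on the resolution is minus the pull-back $D$ of the
triangle. By the local description above, $D$ is a reduced cycle of smooth rational curves. Each
of the three lines has intersection number $1$ with $D$, and so has self-intersection $-1$.

\end{document}
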